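\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\S{{\mathbf S}}

\begin{document}

\title{Double branched covers, closed surfaces,\\ and tunnel numbers in skein triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a closed incompressible surface in the complement of a tangle bounds a region that lifts to the double branched cover, then it stays incompressible in all rational closures of the tangle except at most one. It follows that the tunnel number of a non-split link with two non-split smoothings at a crossing is bounded in terms of their tunnel numbers and of the first Betti number of any spanning surface containing the crossing arc.
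\end{abstract}

\section{Introduction}

Cyclic branched covers retain a great deal of information about alternating links. Paoluzzi \cite{P1} proved that each cyclic branched cover of order at least three determines a prime alternating knot, and Greene \cite{G2} proved that non-split alternating links with the same double branched cover are mutants (see \cite{P2} for a survey). Both proofs depend on alternating diagrams, and Greene asked what survives for quasi-alternating links, which come with no preferred diagram.

Recall that a crossing of a diagram of a link $L$ can be smoothed in two ways, giving links $L_0$ and $L_\infty$. The \emph{quasi-alternating} links of Ozsv\'ath and Szab\'o \cite{OS} form the smallest class that contains the trivial knot, and that contains $L$ whenever it contains the two smoothings of some crossing of some diagram of $L$ and $\det L=\det L_0+\det L_\infty$. Greene conjectured that only finitely many of them have a given determinant \cite{G1}. To argue by induction one has to bound the topology of $L$ in terms of that of $L_0$ and $L_\infty$, and the diagram involved may be arbitrarily complicated.

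We prove a bound of this kind. It does not settle Greene's finiteness conjecture: it controls the tunnel number rather than the link, and a spanning surface enters the estimate.

The main result concerns closed surfaces. By a \emph{tangle} $(B,T)$ we mean a $3$-ball $B$ with a properly embedded $1$-manifold $T$ having four endpoints. Gluing in the rational tangle of slope $r$ produces a link $T(r)\subset\S^3$. A compact $3$-dimensional submanifold $C$ of $\operatorname{int}B\setminus T$, possibly disconnected, is \emph{even} if all its loops have even linking number with one, hence with every, $T(r)$. Equivalently, $C$ lifts to the double cover of $B$ branched along $T$.

\begin{Theorem}\label{t:main}
Let $C$ be an even submanifold for a tangle $(B,T)$, and assume that $\partial C$ is incompressible in $B\setminus T$. Then there is at most one slope $r$ such that $\partial C$ is compressible in $\S^3\setminus T(r)$.
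\end{Theorem}

Let us comment on the statement. Evenness cannot be dropped: if the exterior of $T$ has incompressible boundary and $C$ is a copy of it pushed into its interior, then $\partial C$ compresses in every closure. The theorem should also be compared with the general results on Dehn filling \cite{CGLS,W}. These allow a surface to compress for several slopes at distance one from each other, and this does happen \cite{Be,Ga2}. Distance one is the case we need, since $L$, $L_0$ and $L_\infty$ are closures of a single tangle along slopes at mutual distance one. For other results on rational tangle replacements, obtained with sutured manifolds, see Taylor \cite{Ta}.

We write $t(L)$ for the tunnel number of $L$. The \emph{crossing arc} of a crossing is the vertical segment joining its two strands. A \emph{spanning surface} for $L$ is a compact surface in $\S^3$, orientable or not, with boundary $L$ and without closed components.

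\begin{Theorem}\label{t:tunnel}
There is a function $f$, non-decreasing in each variable, with the following property. Let $L_0$ and $L_\infty$ be the smoothings of a link $L$ at a crossing, and assume that all three links are non-split. If the crossing arc lies on a connected spanning surface for $L$ with first Betti number $\beta$, then
\[
t(L)\le f\bigl(\beta,\ \max\{t(L_0),t(L_\infty)\}\bigr).
\]
\end{Theorem}

The closest precedent is the skein relation of Scharlemann and Thompson \cite{ST} for the maximal Euler characteristic $\chi(L)$ of a Seifert surface of an oriented link. Their work also supplies surfaces to which Theorem~\ref{t:tunnel} applies. Put $b(L)=1-\chi(L)$, so that $b$ is twice the genus for a knot.

\begin{Corollary}\label{c:alt}
Let $L$ be an oriented link with $\det L\neq0$. Assume that its two smoothings at a crossing of some diagram are non-split alternating links, and let $L_0$ be the oriented one. Then $L$ bounds a Seifert surface $S$ whose exterior is a handlebody, with
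\[
t(L)\le b_1(S)\le\max\{b(L),\,b(L_0)+1\}.
\]
\end{Corollary}

The smoothed diagrams are not required to be alternating here, only the links they represent.

\begin{Corollary}\label{c:qa}
Let $D$ be a positive integer. If $b$ is bounded on the oriented quasi-alternating links of determinant at most $D$, then so is the tunnel number.
\end{Corollary}

The hypothesis of Corollary~\ref{c:qa} is a statement about Alexander polynomials. Indeed, quasi-alternating links have thin knot Floer homology \cite{MO}, and knot Floer homology detects $\chi$ \cite{Ni}. So $b(L)$ is the breadth of the one-variable Alexander polynomial, and $\det L$ is the sum of the absolute values of its coefficients. If these polynomials have no gaps, then $b(L)<\det L$, and the determinant alone bounds the tunnel number. We do not know how to exclude gaps.

When the crossing involves a single component of $L$, the two smoothings differ by a coherent band. By a theorem of Hirasawa and Shimokawa \cite{HS}, that band lies on a taut Seifert surface of one of them, which gives another way to compare the three links. Nothing of the sort applies to a crossing between different components, and such crossings cannot be avoided in the recursion defining quasi-alternating links. Our argument treats both cases alike.

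The proof of Theorem~\ref{t:main} rests on a theorem of Scharlemann \cite{Sc}, which implies that two different Dehn fillings cannot compress two different boundary components of a $3$-manifold. The new observation is that the double branched cover always puts us in this situation. It contains two disjoint copies of $\partial C$, and if $\partial C$ compressed in two closures we could use one copy for each.

\bigskip

The paper is organised as follows. Theorem~\ref{t:main} is proved in Section~\ref{s:even}. In Section~\ref{s:core} we associate to a spanning surface an even submanifold, its core, which controls the tunnel number. In Section~\ref{s:genus} we bound the Heegaard genus of a core that is incompressible in a given link exterior. Section~\ref{s:proof} contains the proofs of Theorem~\ref{t:tunnel} and of the corollaries. All $3$-manifolds are orientable.

\section{Even submanifolds and double branched covers}\label{s:even}

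In this section we prove Theorem~\ref{t:main}. We use the main theorem of \cite{Sc} in the following form.

\medskip
\noindent\textbf{Scharlemann's theorem.} \emph{Let $k$ be a knot in a compact $3$-manifold $M$, with irreducible and $\partial$-irreducible exterior. Assume that $\partial M$ is compressible in $M$. If a non-trivial Dehn surgery on $k$ yields a reducible manifold, then $k$ is cabled and the surgery slope is that of the cabling annulus.}
\medskip

The next statement is a consequence of it, and we claim no originality for it. We write $W(r)$ for the Dehn filling of $W$ along a slope $r$.

\begin{Proposition}\label{p:two}
Let $W$ be a compact connected $3$-manifold and let $\partial_0W$ be a torus in $\partial W$. Assume that $\partial W\setminus\partial_0W$ is incompressible in $W$, and let $F_1\neq F_2$ be two of its components. If $r$ and $s$ are slopes on $\partial_0W$ such that $F_1$ compresses in $W(r)$ and $F_2$ compresses in $W(s)$, then $r=s$.
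\end{Proposition}

\begin{proof}
Assume that $r\neq s$, and cap off any boundary spheres. A boundary component compresses in a connected sum if and only if it compresses in its own summand. So $F_1$ and $F_2$ lie in the prime summand of $W$ containing $\partial_0W$, and we may assume that $W$ is irreducible.

Let $D_1\subset W(r)$ and $D_2\subset W(s)$ be compressing discs for $F_1$ and $F_2$. Choose disjoint collars of $F_1$ and $F_2$ in $W$, so thin that $D_1$ misses the second and $D_2$ misses the first. Let $\alpha_i$ be a curve on $D_i$ that is parallel to $\partial D_i$ and lies inside the collar of $F_i$. Let $W'$ be the exterior of $\alpha_1\cup\alpha_2$ in $W$.

The curves $\alpha_i$ are homotopically non-trivial in $W$, so neither lies in a ball, and $W'$ is irreducible. It is also $\partial$-irreducible. Indeed, the components of $\partial W\setminus\partial_0W$ are incompressible already in $W$, the remaining boundary components are tori, and $W'$ is not a solid torus.

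In $W(r)$ the curve $\alpha_1$ bounds a disc disjoint from $\alpha_2$. Hence $W'(r)$ has a compressible boundary torus. Since it has other boundary components, it is also reducible. The same holds for $W'(s)$, using $\alpha_2$. We can therefore apply Scharlemann's theorem in both directions. We obtain two cabling annuli in $W'$, each with both boundary curves on $\partial_0W$, one of slope $r$ and one of slope $s$. Each is essential: on one side it cuts off a solid torus around which it winds at least twice, and the other side contains further components of $\partial W'$.

Since their boundaries intersect essentially, the two annuli can be isotoped into the same Seifert fibred component $P$ of the characteristic submanifold of $W'$, and $P$ contains $\partial_0W$ (see \cite{J}). They have different slopes, so one of them is horizontal in $P$ and meets every component of $\partial P$. Thus $\partial P=\partial_0W$ and $P=W'$, which is impossible because $\partial W'$ is disconnected.
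\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p:M\longrightarrow B$ be the double cover branched along $T$, with covering involution $\tau$. The boundary of $M$ is a torus. The double branched cover of $T(r)$ is a Dehn filling $M(r)$, and different rational tangles give different slopes. As $C$ is even, $p^{-1}(C)$ is a disjoint union $C^+\sqcup C^-$ of two copies of $C$ exchanged by $\tau$.

Let $H$ be the component of $B\setminus\operatorname{int}C$ containing $\partial B$, and put $W=p^{-1}(H)$. This manifold is connected. Its boundary consists of $\partial_0W=\partial M$ and of some components of $\partial C^+$ and $\partial C^-$.

We claim that $\partial W\setminus\partial_0W$ is incompressible in $W$. Otherwise the equivariant loop theorem \cite{MY} provides a compressing disc $D$ such that either $\tau(D)=D$ or $\tau(D)\cap D=\emptyset$. The first case is excluded because $\tau$ exchanges $C^+$ and $C^-$. In the second case $D$ misses the fixed-point set of $\tau$ and projects homeomorphically to a compressing disc for $\partial C$ in $B\setminus T$, against the hypothesis.

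Assume now that $\partial C$ has compressing discs $D_r\subset\S^3\setminus T(r)$ and $D_s\subset\S^3\setminus T(s)$. Neither is contained in $B$, so both lie in the union of $H$ and the ball $\S^3\setminus\operatorname{int}B$. Being a disc disjoint from the branch set, $D_r$ has two lifts to $W(r)$, and one of them has its boundary on $\partial C^+$. Likewise one lift of $D_s$ to $W(s)$ has its boundary on $\partial C^-$. These lifts are compressing discs for different components of $\partial W$. By Proposition~\ref{p:two}, $r=s$.
\end{proof}

\section{The core of a spanning surface}\label{s:core}

In this section we produce the even submanifolds to which Theorem~\ref{t:main} will be applied. We write $|Y|$ for the number of components of a space $Y$.

\begin{definition}
Let $Z$ be a compact connected $3$-manifold whose boundary is non-empty and contains no spheres. Its \emph{genus} $g(Z)$ is the least genus of a handlebody from which $Z$ is obtained by attaching $2$-handles. For a disconnected manifold we add the genera of the components, and we put $g(\emptyset)=0$.
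\end{definition}

In other words, $g(Z)$ is the least genus of a Heegaard splitting with all of $\partial Z$ on one side. The exterior of a link $L$ has genus $t(L)+1$. In particular $|L|\le t(L)+1$.

Let $e$ be a crossing arc of a link $L$, and assume that it lies on a spanning surface $S$. Let $B'$ be a small regular neighbourhood of $e$, so that $B'$ meets $S$ in a band and $L$ in two sides of that band. Let $(B,T)$ be the complementary tangle. Then $L$, $L_0$ and $L_\infty$ are its closures along three different slopes.

\begin{Proposition}\label{p:core}
Assume that $L$ is non-split and that $S$ is connected, with $b_1(S)=\beta$. Then there is an even submanifold $C$ for $(B,T)$, possibly empty, such that:
\begin{enumerate}
\item $\partial C$ is incompressible in $B\setminus T$;
\item the components of $\partial C$ have positive genus, and their genera add up to at most $\beta$;
\item $t(L)\le\beta+g(C)$.
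\end{enumerate}
If $C$ is empty, then compressions and removals of closed components turn $S$ into a connected spanning surface $S'$ whose exterior is a handlebody, with $t(L)\le b_1(S')\le\beta$.
\end{Proposition}

We call $C$ a \emph{core} of $S$.

\begin{proof}
Compress $S\cap B$ in $B\setminus T$ as long as possible, discarding closed components when they appear. No discarded component is a sphere, so each step raises the Euler characteristic by at least two. Each step raises the number of components by at most one. The process therefore ends, and the quantity
\[
b_1(S)+|S|-1=2|S|-\chi(S)-1
\]
never increases. We obtain a spanning surface $S'$, which agrees with $S$ in $B'$, such that $S'\cap B$ has no compressing disc in $B\setminus T$ and
\begin{equation}\label{e:beta}
b_1(S')+|S'|-1\le\beta.
\end{equation}

Let $V$ be a regular neighbourhood of $S'\cup B'$. It is also a regular neighbourhood of $S'$, so it is a union of handlebodies of total genus $b_1(S')$. The manifold $N=\S^3\setminus\operatorname{int}V$ is connected and lies in $\operatorname{int}B\setminus T$. It is irreducible, because $L$ is non-split and every component of $V$ contains a component of $L$. It is even, because a loop that misses a spanning surface has even linking number with its boundary.

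Compress $\partial N$ inside $N$ as long as possible and discard the resulting balls. Let $C$ be what is left, pushed into the interior of $N$. Then $C$ is even, $\partial C$ is incompressible in $N$, and (2) holds.

For (1), let $D$ be a compressing disc for $\partial C$ in $B\setminus T$, transverse to $S'$ and meeting it in as few circles as possible. If there are circles, an innermost one on $D$ bounds a disc in $S'\cap B$. Surgering $D$ along an innermost subdisc of this disc reduces the number of circles. So $D$ misses $S'\cup B'$ and can be pushed into $N$, a contradiction.

For (3), note that $N$ is obtained from $C$ and some balls by attaching $1$-handles. The graph recording these attachments has first Betti number at most $b_1(N)=b_1(S')$. Hence $g(N)\le g(C)+b_1(S')$. The exterior of $L$ is obtained from $N$ by attaching an $I$-bundle over $S'$ along its horizontal boundary. This amounts to attaching one $1$-handle for each component of $S'$, followed by $2$-handles. So
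\[
t(L)+1\le g(N)+|S'|\le g(C)+b_1(S')+|S'|,
\]
and (3) follows from \eqref{e:beta}. If $C$ is empty, then $N$ is a handlebody. Its boundary is connected, hence so is $S'$, and the last assertion follows from the same two inequalities.
\end{proof}

\section{The genus of an incompressible core}\label{s:genus}

A submanifold of a link exterior may have arbitrarily large genus, even when its boundary is a torus. In this section we check that this cannot happen when the boundary is incompressible. This follows from two known theorems and a count of annuli.

\begin{Proposition}\label{p:genus}
There is a function $h$, non-decreasing in each variable, with the following property. Let $X$ be the exterior of a non-split link of tunnel number at most $t$. Let $C\subset\operatorname{int}X$ be a compact $3$-dimensional submanifold such that $Q=\partial C$ is incompressible in $X$. Assume that no component of $Q$ is a sphere or is boundary parallel, and that the genera of the components add up to at most $\beta$. Then $g(C)\le h(\beta,t)$.
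\end{Proposition}

Let $M_1,\dots,M_m$ be the pieces into which $Q$ cuts $X$. Closed surfaces separate $\S^3$, so $m=|Q|+1\le\beta+1$. Let $n_j$ be the largest number of disjoint, pairwise non-parallel essential annuli in $M_j$. Since $\partial X$ consists of tori, Schultens' genus formula \cite{Sh} reads
\begin{equation}\label{e:schultens}
\sum_j g(M_j)\le 5g(X)+m-5-4\chi(Q)+4\sum_j n_j.
\end{equation}
The components of $C$ are among the $M_j$. So Proposition~\ref{p:genus} follows from \eqref{e:schultens} and the next lemma.

\begin{Lemma}\label{l:annuli}
Each $n_j$ is bounded in terms of $\beta$ and $t$.
\end{Lemma}

\begin{proof}
By a theorem of Eudave-Mu\~noz and Shor \cite{ES}, the number of disjoint, pairwise non-parallel incompressible tori in a compact irreducible $3$-manifold is bounded in terms of its Heegaard genus. We show that many annuli in $M=M_j$ give many such tori in $X$.

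Disjoint essential curves on $\partial M$ fall into at most $3\beta+t+1$ isotopy classes. It is thus enough to bound the size of a family $A_1,\dots,A_n$ of disjoint, pairwise non-parallel essential annuli whose boundaries all represent the same pair of classes. Choose annuli $U$ and $U'$ in $\partial M$ containing the curves of the two classes. They are disjoint if the classes are different, and we take $U=U'$ otherwise.

After adding an outer collar to $X$, let $Z\subset\operatorname{int}X$ be a regular neighbourhood of $U\cup U'\cup A_1\cup\dots\cup A_n$. This is a circle bundle over a connected surface of Euler characteristic $1-n$ or $2-n$. Its fibres are homotopically non-trivial in $X$, since $\pi_1(M)$ injects into $\pi_1(X)$. The base is planar, because $\S^3$ contains neither a Klein bottle nor a non-separating torus. So $Z$ has at least $n$ boundary tori.

Each of these tori cuts off a component of $X\setminus\operatorname{int}Z$. As $X$ is irreducible and $Z$ lies in no ball, either the torus is incompressible in that component, or the component is a solid torus. In the second case the fibre is not a meridian of the solid torus, so the fibration extends over it. Let $Z'$ be the Seifert fibred union of $Z$ and all these solid tori.

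Let us count the solid tori whose cores are regular fibres. At most two boundary tori of $Z$ run along the sides of $U$ and $U'$ facing away from $M$. A solid torus cut off by any other boundary torus contains no component of the incompressible surface $Q$. It is therefore a component of $M$ cut along the $A_i$. If its core is a regular fibre, it is the product of a circle with a polygon whose sides come alternately from the $A_i$ and from $U\cup U'$. The $A_i$ are not boundary parallel and no two are parallel, so at least three sides come from the $A_i$. There are $2n$ such sides in all. Hence at most $2+2n/3$ of the solid tori have regular cores.

It follows that the base orbifold of $Z'$ has at least $n/3-2$ boundary circles and cone points altogether. For large $n$, the boundary of $Z'$ is then incompressible on both sides. A pants decomposition of the base yields at least $n/3-5$ disjoint vertical tori that are incompressible and pairwise non-parallel in $X$. This bounds $n$ in terms of $t$.
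\end{proof}

\section{Proof of Theorem~\ref{t:tunnel} and of the corollaries}\label{s:proof}

We can now prove Theorem~\ref{t:tunnel}. Let $C$ be a core of the given spanning surface, as in Proposition~\ref{p:core}. The links $L_0$ and $L_\infty$ are closures of $(B,T)$ along different slopes. By Theorem~\ref{t:main}, $\partial C$ is incompressible in the exterior $X$ of one of them. A boundary parallel torus in $X$ contains a curve isotopic to a meridian. Such a curve has odd linking number with the link, while $C$ is even. So no component of $\partial C$ is boundary parallel, and Proposition~\ref{p:genus} applies. We obtain
\[
t(L)\le\beta+g(C)\le\beta+h\bigl(\beta,\max\{t(L_0),t(L_\infty)\}\bigr).
\]
This proves the theorem, with $f(\beta,t)=\beta+h(\beta,t)$.

For the corollaries we need a Seifert surface containing the crossing arc. The following lemma is extracted from the work of Gabai and of Scharlemann and Thompson.

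\begin{Lemma}\label{l:seifert}
Let $L$ be an oriented link with $\det L\neq0$, and let $L_0$ be its oriented smoothing at a crossing. Then the crossing arc lies on a connected Seifert surface $S$ for $L$ with $b_1(S)\le\max\{b(L),b(L_0)+1\}$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be a crossing disc, that is, a small disc containing the crossing arc and meeting $L$ at its two endpoints with opposite signs. Let $L'$ be obtained from $L$ by changing the crossing. Choose a Seifert surface $S$ for $L$ of maximal Euler characteristic among those disjoint from $\partial\Delta$.

By Gabai's theorem \cite{Ga1}, as applied in the proof of \cite[Theorem 1.4]{ST}, this surface realises the maximal Euler characteristic for $L$ or for $L'$. Thus $\chi(S)=\min\{\chi(L),\chi(L')\}$. The statement of \cite[Theorem 1.4]{ST} is that two of the numbers $\chi(L)$, $\chi(L')$ and $\chi(L_0)-1$ are equal and no larger than the third. Hence $\chi(S)=\min\{\chi(L),\chi(L_0)-1\}$.

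The surface $S$ is connected, since a link with a disconnected Seifert surface has vanishing Alexander polynomial. Finally, $S\cap\Delta$ contains an arc joining the two points of $L\cap\Delta$. Any two such arcs are isotopic in $\Delta$, so after an isotopy $S$ contains the crossing arc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:alt}]
The link $L$ is non-split because $\det L\neq0$. Let $C$ be a core of the surface given by Lemma~\ref{l:seifert}. Compressing a Seifert surface gives a Seifert surface. So, by the last part of Proposition~\ref{p:core}, it is enough to show that $C$ is empty.

If it is not, Theorem~\ref{t:main} gives a closed incompressible surface $F$ in the complement of a non-split alternating link, such that every curve on $F$ has even linking number with the link. Isotope $F$ so that it meets a system of spheres decomposing the link into prime factors in as few curves as possible. Any remaining curve is isotopic to a meridian, so there are none. Thus $F$ lies in the complement of a single prime factor, which is alternating by \cite[Theorem 1]{Me}. By \cite[Theorem 2]{Me}, a closed incompressible surface in the complement of a non-split prime alternating link contains a curve isotopic to a meridian. This contradicts the evenness of $C$.
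\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:qa}]
Let $G$ be a bound for $b$ on the oriented quasi-alternating links of determinant at most $D$. Put $t_1=0$ and $t_{d+1}=\max\{t_d,f(G+1,t_d)\}$. We show by induction on $d\le D$ that a quasi-alternating link $L$ with $\det L\le d$ has $t(L)\le t_d$.

This is clear for the trivial knot, which is the only quasi-alternating link of determinant one. Any other $L$ has a crossing whose two smoothings are quasi-alternating links of smaller determinant. All three links have non-zero determinant, so they are non-split. By Lemma~\ref{l:seifert}, the crossing arc lies on a connected spanning surface with first Betti number at most $G+1$. Theorem~\ref{t:tunnel} now gives $t(L)\le f(G+1,t_{d-1})\le t_d$.
\end{proof}

\end{document}
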